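\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{state}{Theorem}

\def\cal{\mathcal}
\def\mf{\mathfrak}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\e{\epsilon}
\def\l{\lambda}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\K{\mathcal K}

\begin{document}
\title[]{Log--concavity of weight multiplicities for Demazure modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the weight multiplicities of the Demazure modules of a
complex simple group are asymptotically log--concave, on the scale of
a single root, exactly when the group is simply--laced. For generic
weights of irreducible modules of such groups, the inequality of Huh,
Matherne, M\'esz\'aros and St.~Dizier holds exactly after every large
dilation. Without dilation, a root string of a Demazure module of type
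$B$, $C$ or $D$ can have any number of valleys, all exponentially deep
in the rank.
\end{abstract}
\maketitle

\thispagestyle{empty}
\section*{Introduction}

Let $G$ be a complex, simply connected, simple algebraic group and let
$T\subset B$ be a maximal torus and a Borel subgroup. Every integral
weight $\l$ is an extremal weight of a unique irreducible $G$--module,
and a vector of weight $\l$ in that module generates under $B$ the
Demazure module $D_\l$. For anti--dominant $\l$ we recover the whole
irreducible module. We write $m_{\l,\mu}$ for the multiplicity of the
weight $\mu$ in $D_\l$.

Ion \cite{ion} expressed these multiplicities as numbers of top
dimensional components of varieties attached to the Langlands dual of
$G$. This note is concerned with the way they vary with $\mu$. For
irreducible modules in type $A$, Huh, Matherne, M\'esz\'aros and
St.~Dizier \cite{hmms} proved that
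\begin{equation}\label{lc}
m_{\l,\mu}^2\geq m_{\l,\mu-\a}\,m_{\l,\mu+\a}
\quad\text{for every root }\a.
\end{equation}
We ask how much of this survives for Demazure modules of arbitrary
type.

Let $Q_\l$ be the lattice generated by the differences of the weights
of $D_\l$ and let $r$ be its rank. We say that $\mu\in\l+Q_\l$ is
{\sl generic} if it lies in the convex hull of the extremal weights of
$D_\l$, but not in the convex hull of $r$ or fewer of them. No
regularity is required of $\l$.

\begin{state}\label{thm1}
Assume that $G$ is simply--laced and that $\mu$ is generic for $D_\l$.
\begin{enumerate}
\item[(i)] There is a positive semidefinite quadratic form $c$ on
$Q_\l$ such that, for all $\nu,\g\in Q_\l$ and as $N\to\infty$,
\begin{equation}\label{ratio}
\frac{m_{N\l,N\mu+\nu-\g}\;m_{N\l,N\mu+\nu+\g}}{m_{N\l,N\mu+\nu}^2}
=1-\frac{c(\g)}{N^2}+O(N^{-3}).
\end{equation}
\item[(ii)] If $D_\l$ is an irreducible $G$--module and $\g$ is a root,
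the left hand side of {\rm(\ref{ratio})} is at most $1$ for all
sufficiently large $N$.
\end{enumerate}
Statement {\rm(i)} is false for every $G$ which is not simply--laced.
\end{state}

The dilation cannot be omitted, even if we ask only for unimodality.
By a {\sl root string} we mean a sequence $j\mapsto m_{\l,\mu+j\a}$
with $\a$ a root.

\begin{state}\label{thm2}
\begin{enumerate}
\item[(i)] If $G$ is not of type $A_n$, $D_4$, $D_5$ or $E_6$, then
{\rm(\ref{lc})} fails for some Demazure module of $G$.
\item[(ii)] In types $B_n$ $(n\geq3)$, $C_n$ $(n\geq5)$, $D_n$
$(n\geq8)$ and $F_4$, some root string is not unimodal.
\item[(iii)] Let $G$ be of type $B_n$, $C_n$ or $D_n$ with $n\geq5$ and
let $k\geq2$. Some root string has positive consecutive terms
$m_0,\dots,m_k$ such that
$$
\min(m_{j-1},m_{j+1})\geq\frac{2^{(n-5)/2^{k+1}}}{4k}\,m_j
\quad\text{whenever $0<j<k$ and $k-j$ is odd.}
$$
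\end{enumerate}
\end{state}

The leading coefficient of $m_{N\l,N\mu}$ is a log--concave function
of $\mu$ by a theorem of Okounkov \cite{ok} (see also \cite{graham}).
This does not control (\ref{ratio}), which involves the first three
coefficients of a quasi--polynomial. What we add is that in
simply--laced type none of the three oscillates. The failure of
(\ref{lc}) for $\mf{sp}_4$ was noticed in \cite{hmms}, where a
strengthening of (\ref{lc}) is also conjectured for Demazure modules
of type $A$. Parabolic Verma modules are treated in \cite{kms}, and
the support of $m_{\l,\mu}$ is studied in \cite{bjk}.

We have not been able to decide whether (\ref{lc}) holds without
dilation for all irreducible modules of types $D$ and $E$; see
Section \ref{remarks}.

\section{Preliminaries}\label{prelim}

\subsection{}
Let $R\supset R^+$ be the roots of $G$ and of $B$, let
$\a_1,\dots,\a_n$ be the simple roots, $Q$ the root lattice and $W$ the
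Weyl group. We write $i\sim j$ if $i$ and $j$ are adjacent in the
Dynkin diagram. The {\sl inversion set} of $u\in W$ is
$\Phi_u=R^+\cap u(-R^+)$. If $u=s_{i_1}\cdots s_{i_\ell}$ is a reduced
decomposition, then $\Phi_u$ consists of the $\ell$ distinct roots
$$
\g_a=s_{i_1}\cdots s_{i_{a-1}}(\a_{i_a}),\qquad 1\leq a\leq\ell.
$$
For a regular weight $\xi$, the set
$\Phi(\xi)=\{\a\in R^+\,|\,(\xi,\a)<0\}$ is the inversion set of the
element $u$ for which $u^{-1}\xi$ is dominant.

\subsection{}
The following lemma is the only place where we use that $G$ is
simply--laced. In it, $R$ need not be irreducible.

\begin{Lm}\label{three}
Let $R$ be simply--laced, let $u\in W$ and let $t:Q\to\C^\times$ be a
non--trivial homomorphism. If the roots in $\Phi_u\cap\ker t$ span
$Q\otimes\mathbb R$, then at least three roots in $\Phi_u$ lie outside
$\ker t$.
\end{Lm}
\begin{proof}
Since $\Phi_u$ spans, every $i$ occurs in the reduced decomposition.
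The roots $\g_a$ at the first occurrences are unitriangular in the
simple roots, so they form a basis of $Q$. If $a<b$ are consecutive
occurrences of $i$, then
\begin{equation}\label{mesh}
\g_a+\g_b=\sum_{a<c<b,\ i_c\sim i}\g_c.
\end{equation}
Indeed, $s_{i_1}\cdots s_{i_c}(\a_i)$ equals $-\g_a$ for $c=a$ and
$\g_b$ for $c=b-1$. At step $c$, with $a<c<b$, it increases by $\g_c$
if $i_c\sim i$ and is unchanged otherwise. The relations (\ref{mesh})
express recursively all the $\g_b$ in terms of our basis. Therefore,
any function $\Phi_u\to\Z$ which satisfies them extends to a linear
form on $Q$.

Let $E=\Phi_u\setminus\ker t$. This set is non--empty because $\Phi_u$
generates $Q$. Assume that $|E|\leq2$. Applying $t$, we see that no
relation (\ref{mesh}) contains exactly one element of $E$. If $|E|=1$,
the characteristic function of $E$ thus satisfies all the relations.

If $E=\{\g_x,\g_y\}$ with $x\neq y$, each relation contains both roots
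or neither. When they are on opposite sides of a relation we have
$i_x\sim i_y$. When they are on the same side, $i_x$ and $i_y$ are
equal or have a common neighbor. The Dynkin diagram is bipartite, so
the two situations cannot both occur. Hence, for one choice of sign,
the function equal to $1$ at $\g_x$, to $\pm1$ at $\g_y$ and to $0$
elsewhere satisfies all the relations.

In both cases we obtain a non--zero linear form which vanishes on
$\Phi_u\cap\ker t$, contrary to the hypothesis.
\end{proof}

\section{Demazure modules}\label{demazure}

\subsection{}\label{schubert}
Write $\l=w\l_+$ with $\l_+$ dominant and $w$ of minimal length. Let
$J$ be the set of indices which occur in a reduced decomposition of
$w$ and let $W_J$ be the subgroup they generate. The closure $X$ of the
$B$--orbit of the line of weight $\l$ in $\mathbb P(D_\l)$ is a
Schubert variety of dimension $\ell(w)$. We will use the following
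standard facts (see \cite[Chapters VII and VIII]{kumar}).

First, $H^0(X,\cal O(N))\cong D_{N\l}^*$ for all $N\geq0$. Second, $X$
is the union of the cells $C_u$, where $u\leq w$ runs over elements of
minimal length modulo the stabilizer of $\l_+$. As a $T$--variety,
$C_u$ is the vector space with weights $\Phi_u$, and its origin is the
line of extremal weight $u\l_+$. The roots in $\Phi_w$ generate the
same lattice as $\{\a_j\}_{j\in J}$, and $C_w$ spans $D_\l$.
Consequently, this lattice is $Q_\l$ and $r=|J|$.

\subsection{}
For a set $\Phi$ of positive roots, let $\cal P_\Phi(\b)$ be the number
of multisets of elements of $\Phi$ with sum $\b$. The next fact is well
known.

\begin{Lm}\label{stable}
Let $\xi$ be a regular integral weight and let ${\rm ht}$ denote the
height with respect to the positive system
$R'=\{\a\in R\,|\,(\xi,\a)<0\}$. If $N\geq1$, $\b\in Q$ and
${\rm ht}(\b)\leq N$, then
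$m_{N\xi,N\xi+\b}=\cal P_{\Phi(\xi)}(\b)$.
\end{Lm}
\begin{proof}
Let $v$ be the extremal vector of weight $N\xi$ and let
$\mf n''\subset\mf n'$ be the nilpotent Lie algebras with roots
$\Phi(\xi)\subset R'$. The root vectors for the roots outside $R'$ kill
$v$, so $D_{N\xi}=U(\mf n'')v$ by the Poincar\'e--Birkhoff--Witt
theorem. The annihilator of $v$ in $U(\mf n')$ is the left ideal
generated by the powers $e_\g^{1-N(\xi,\g^\vee)}$, with $\g$ simple in
$R'$ \cite[Section 21.4]{hum}. All its weights have height greater than
$N$. The required multiplicity is therefore $\dim U(\mf n'')_\b$.
\end{proof}

In particular, finitely many values of the partition function of an
inversion set are always realized simultaneously in one Demazure
module. An inversion set for a subdiagram of the Dynkin diagram is an
inversion set for $G$, so any such example passes from the subdiagram
to $G$.

\section{Torus quotients}\label{quotients}

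\subsection{}
Until Section \ref{converse} we assume that $G$ is simply--laced and
that $\mu$ is generic. Let the torus $T_\l={\rm Hom}(Q_\l,\C^\times)$
act on the weight space of weight $N\mu+\nu$ of $D_{N\l}$ by the
character $\nu$. This linearizes its action on $(X,\cal O(1))$.

A point of $X$ is semistable (stable) if and only if $\mu$ lies in the
convex hull (its interior) of the weights of its non--zero coordinates.
The vertices of this hull correspond to fixed points in the closure of
the orbit, and hence are extremal weights. By Carath\'eodory's theorem
and genericity, every semistable point is stable. A general point of
$X$ has all its extremal coordinates non--zero and is therefore stable.
We obtain a geometric quotient
$$
\pi:X^s\to Y,
$$
where $Y$ is an integral projective variety of dimension $d=\ell(w)-r$.

\begin{Lm}\label{free}
There is a closed subset $Z\subset Y$ of dimension at most $d-3$ (empty
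if $d\leq2$) such that $\pi$ is a principal $T_\l$--bundle over
$Y\setminus Z$.
\end{Lm}
\begin{proof}
Suppose that $t\neq1$ fixes a point of $X^s\cap C_u$. The roots which
index the non--zero coordinates of this point lie in $\ker t$. They
span $Q_\l\otimes\mathbb R$, because the stabilizer is finite. By Lemma
\ref{three}, applied to $u\in W_J$, the fixed locus of $t$ in $C_u$ has
dimension at most $\ell(u)-3\leq\ell(w)-3$. Only finitely many pairs
$(u,t)$ occur. The fibers of $\pi$ have dimension $r$, so the closure
$Z$ of the image of the points with non--trivial stabilizer has
dimension at most $d-3$. Over its complement the action is free with
closed orbits, and Luna's slice theorem applies.
\end{proof}

\subsection{}
For $\nu\in Q_\l$, the sum over $N\geq0$ of the duals of the weight
spaces $(D_{N\l})_{N\mu+\nu}$ is a module of covariants, finitely
generated over the ring of invariants which defines $Y$. Let
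$F_{N,\nu}$ be the sheaf on $Y$ associated to its shift by $N$; it is
an isotypic summand of $\pi_*\cal O(N)$. By Serre's theorems, for fixed
$\nu$,
\begin{equation}\label{euler}
m_{N\l,N\mu+\nu}=\chi(Y,F_{N,\nu})\quad\text{for all large }N.
\end{equation}
Choose $M>0$, divisible by the orders of all the stabilizers in $X^s$,
such that $H=F_{M,0}$ is a very ample line bundle. The sheaves
$F_{0,M\g}$ are also line bundles, and
\begin{equation}\label{twist}
F_{N+M,\nu}=F_{N,\nu}\otimes H,\qquad
F_{N,\nu+M\g}=F_{N,\nu}\otimes F_{0,M\g}.
\end{equation}
By Lemma \ref{free}, the restrictions $L$ and $E_\nu$ of $F_{1,0}$ and
$F_{0,\nu}$ to $Y\setminus Z$ are line bundles, $\nu\mapsto E_\nu$ is a
homomorphism, and $F_{N,\nu}$ restricts to $L^N\otimes E_\nu$.

We will need the Hodge index theorem for surfaces and the following
facts \cite[Appendix B and Theorem 9.6.3]{kleiman}.

\begin{Thm}\label{cited}
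Let $V$ be an integral complex projective variety of dimension $d$.
\begin{enumerate}
\item[(a)] For line bundles $L_1,\dots,L_s$, the function
$\chi(V,L_1^{a_1}\otimes\cdots\otimes L_s^{a_s})$ is a polynomial of
degree at most $d$, whose part of degree $d$ is $(\sum a_iL_i)^d/d!$.
\item[(b)] Let $d\geq2$, let $H$ be ample and let $E$ be a line bundle
with $H^{d-1}\cdot E=H^{d-2}\cdot E^2=0$. Then
$\chi(V,F\otimes E)=\chi(V,F)$ for every coherent sheaf $F$.
\end{enumerate}
\end{Thm}

\subsection{Proof of Theorem \ref{thm1} (i)}
If $d=0$, the right hand side of (\ref{euler}) equals $1$ and we take
$c=0$. If $d=1$, it equals $N\deg L+\deg E_\nu+\chi(\cal O_Y)$ and we
take $c(\g)=(\deg E_\g/\deg L)^2$.

Let $d\geq2$ and let $S$ be the intersection of $d-2$ general members
of $|H|$. It is an integral surface and, by Lemma \ref{free}, {\sl it
does not meet $Z$}. All the intersection numbers below are computed on
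$S$; they do not depend on its choice, and $L^2>0$.

Fix a residue class of $N$ modulo $M$ and let $\eta$ be one of
$\nu,\nu\pm\g$. On this class, $\chi(Y,F_{N,\eta})$ is a polynomial
$f_\eta(N)$. Put $\nabla f(N)=f(N)-f(N-M)$. General members of $|H|$
form a regular sequence on any given coherent sheaf, so (\ref{twist})
and Theorem \ref{cited} (a) give
$$
\nabla^{d-2}f_\eta(N)=\chi(S,L^N\otimes E_\eta)
=\tfrac12(NL+E_\eta)^2+(\text{an affine function of }(N,\eta)).
$$
On polynomials we have $\nabla=1-e^{-M\partial}$, with
$\partial=d/dN$. Thus $(M\partial)^{d-2}$ is $\nabla^{d-2}$ times a
power series in $\partial$ with constant term $1$, and
$(M\partial)^{d-2}f_\eta$ has the form just displayed. Integrating
$d-2$ times, we obtain
$$
M^{d-2}f_\eta(N)=\frac{L^2}{d!}N^d
+\frac{L\cdot E_\eta+a}{(d-1)!}N^{d-1}
+\frac{\frac12E_\eta^2+b(\eta)}{(d-2)!}N^{d-2}+O(N^{d-3}),
$$
where $a$ is independent of $\eta$ and $b$ is affine. Hence, up to
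terms affine in $\eta$,
$$
\log f_\eta(N)=\frac1{2N^2}\left(d(d-1)\frac{E_\eta^2}{L^2}
-d^2\frac{(L\cdot E_\eta)^2}{(L^2)^2}\right)+O(N^{-3}).
$$
The second difference in the direction $\g$ gives (\ref{ratio}), with
\begin{equation}\label{c}
c(\g)=\frac{d\,(L\cdot E_\g)^2
+d(d-1)\big((L\cdot E_\g)^2-(L^2)(E_\g^2)\big)}{(L^2)^2}.
\end{equation}
This form depends neither on $\nu$ nor on the residue class. Both terms
in the numerator are non--negative, the second by the Hodge index
theorem. \qed

\subsection{Proof of Theorem \ref{thm1} (ii)}
If $c(\g)>0$ the claim follows from (i). Assume that $c(\g)=0$. If
$d\leq1$, the three multiplicities are equal for large $N$, by the
formulas above. If $d\geq2$, then (\ref{c}) gives
$L\cdot E_\g=E_\g^2=0$, so Theorem \ref{cited} (b) applies to the line
bundle $F_{0,M\g}$ on $Y$. By (\ref{euler}) and (\ref{twist}), for
large $N$ the sequence
$$
j\mapsto m_{N\l,N\mu+\nu+j\g},\qquad |j|\leq2M,
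$$
has period $M$. It is also unimodal, because $D_{N\l}$ is a module for
the $\mf{sl}_2$ attached to $\g$. Therefore, it is constant. \qed

\subsection{The remaining types}\label{converse}
Suppose that $G$ is not simply--laced. Let $\a_i$ and $\a_j$ be
adjacent simple roots, long and short respectively, joined by
$e\in\{2,3\}$ laces. The inversion set $\Phi$ of $w=s_is_js_i$ consists
of
$$
\g_1=\a_i,\qquad \g_2=\a_i+\a_j,\qquad \g_3=e\g_2-\g_1.
$$
Counting partitions by the number of copies of $\g_3$, we find
\begin{equation}\label{floor}
\cal P_\Phi(a\g_1+b\g_2)=\lfloor b/e\rfloor+1\qquad(a,b\geq0).
\end{equation}
Let $\xi$ be regular and integral with $\Phi(\xi)=\Phi$. Choose
integers $a,b>0$ such that $a\g_1+b\g_2$ is not parallel to a
difference of two extremal weights of $D_\xi$. Put $\l=A\xi$ and
$\mu=\l+a\g_1+b\g_2$, and take $\g=\g_2$ and $\nu=(e-1)\g_2$. If the
integer $A$ is large, $\mu$ is generic and Lemma \ref{stable} computes
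the three multiplicities in (\ref{ratio}) for every $N\geq1$. When $e$
divides $N$, the ratio is $1+e/(Nb+e)$ by (\ref{floor}). This
contradicts (\ref{ratio}), and the proof of Theorem \ref{thm1} is
complete.

\section{Root strings with valleys}\label{valleys}

\subsection{Flows}
We use the familiar interpretation of partition functions as numbers of
integer flows (for the classical types, see \cite{mm}). Fix integers
$2\leq p\leq h$ and consider the vertices $1<2<\dots<h<\infty$, with
one arrow $x\to y$ for each pair $x<y$. For $j,l\geq0$, a
{\sl $(j,l)$--flow} is a multiset of arrows for which the outdegree
minus the indegree is $j+l$ at $1$, $-j$ at $p$, $-l$ at $\infty$ and
zero elsewhere. Let $\K(j,l)$ be the number of such flows.

\begin{Lm}\label{growth}
If $j+l<k$, then
$$
\K(j+1,l)\geq\frac{2^{(p-2)/2^k}}{k}\,\K(j,l),\qquad
\K(j-1,l+1)\geq\frac{2^{(h-p)/2^k}}{k}\,\K(j,l),
$$
where in the second inequality we assume that $j\geq1$.
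\end{Lm}
\begin{proof}
Let $x\neq1,p,\infty$. Given a $(j,l)$--flow, match the arrows entering
$x$ with those leaving $x$, by some fixed rule, and replace each pair
$y\to x\to z$ by $y\to z$. The new flow avoids $x$. The old one is
recovered from it by specifying a submultiset of its arrows $y\to z$
with $y<x<z$, and there are at most $j+l$ such arrows. Hence, at least
a fraction $2^{-k}$ of all $(j,l)$--flows avoid $x$.

On average, a flow therefore avoids at least $(p-2)/2^k$ of the
vertices $2,\dots,p-1$. By the convexity of the exponential, there are
at least $2^{(p-2)/2^k}\K(j,l)$ pairs $(f,A)$, where $f$ is a
$(j,l)$--flow and $A\subset\{2,\dots,p-1\}$ is a set of vertices
avoided by $f$. Add to $f$ the path from $1$ to $p$ whose set of
interior vertices is $A$. The result is a $(j+1,l)$--flow in which
exactly one arrow leaves each vertex of $A$. The pair $(f,A)$ is
determined by this flow and the first arrow of the path, for which
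there are at most $j+l+1\leq k$ choices. This proves the first
inequality.

For the second, add instead a path from $p$ to $\infty$ through avoided
vertices among $p+1,\dots,h$. The result is a $(j-1,l+1)$--flow, in
which the path is determined by its last arrow. There are at most
$l+1\leq k$ choices for that arrow.
\end{proof}

\subsection{A multiplicity formula}
We use the standard coordinates $\e_1,\dots,\e_n$ for the classical
root systems. Define an integer $h$, a regular integral weight $\xi$, a
vector $\e$ and a sequence $b(d)$ by the following table; we put
$b(d)=0$ for $d<0$.
$$
\begin{array}{c|c|c|c|c}
 & h & \xi & \e & b(0),b(1),b(2),\dots\\ \hline
B_n & n & (-n,1,2,\dots,n-1) & 0 & 1,1,0,0,\dots\\
C_n & n-1 & (-n,2,3,\dots,n-1,-1) & \e_n & b(d)=d+1\\
D_n & n-2 & (1-n,2,3,\dots,n-2,-1,0) & \e_{n-1} & b(d)=(d+1)^2
\end{array}
$$
The set $\Phi=\Phi(\xi)$ consists of the positive roots which involve
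$\e_1$, the roots $\e_x-\e_y$ with $2\leq x<y\leq h$, and the following
{\sl tail roots}: none in type $B$, $2\e_n$ in type $C$, and
$\e_{n-1}\pm\e_n$ in type $D$. For $2\leq p\leq h$, the vector
$\a=\e-\e_p$ is a root.

\begin{Prop}\label{formula}
For $0\leq j\leq k$, put $m_j=\cal P_\Phi(k(\e_1+\e)+j\a)$. Then
\begin{equation}\label{sum}
m_j=\sum_{l\geq0}b(k-j-2l)\,\K(j,l).
\end{equation}
\end{Prop}
\begin{proof}
We must partition $\b=k\e_1-j\e_p+(k+j)\e$. Put $\e_\infty=-\e_1$ and
identify the arrow $x\to y$ with $\e_x-\e_y$. The arrows other than
$1\to\infty$ are exactly the roots in $\Phi$ which involve one of
$\e_2,\dots,\e_h$. The arrow $1\to\infty$ is $2\e_1$, which is a root
only in type $C$. Apart from arrows and tail roots, $\Phi$ contains
$\kappa=1,2,4$ further roots in types $B,C,D$, namely
$$
\e_1;\qquad \e_1\pm\e_n;\qquad \e_1\pm\e_{n-1},\ \e_1\pm\e_n.
$$
The coordinates $2,\dots,h$ of $\b$ show that the arrows in a partition
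form a $(j,l)$--flow for some $l$. Their sum is $(j+2l)\e_1-j\e_p$, so
the partition contains exactly $d=k-j-2l$ further roots.

Conversely, choose such a flow and any $d$ further roots, with sum
$d\e_1+z$. The sum of the absolute values of the coordinates of $z$ is
at most $d\leq k+j$. In types $C$ and $D$ it is congruent to $d$, and
hence to $k+j$, modulo $2$. It follows that $(k+j)\e-z$ is a sum of
tail roots in exactly one way. In type $B$ this vector is zero.

In types $B$ and $D$, forbidding the arrow $1\to\infty$ multiplies the
series $\sum_l\K(j,l)q^{2l}$ by $1-q^2$. Therefore, $m_j$ is the
coefficient of $q^{k-j}$ in the product of $\sum_l\K(j,l)q^{2l}$ with,
respectively,
$$
\frac{1-q^2}{1-q},\qquad \frac1{(1-q)^2},\qquad \frac{1-q^2}{(1-q)^4}.
$$
In each case this last series is $\sum_d b(d)q^d$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
By Lemma \ref{stable} and the remark following it, it is enough to find
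the examples among partition functions of inversion sets, for a
subdiagram of the Dynkin diagram.

(i) If $G$ is not simply--laced, (\ref{floor}) gives the consecutive
values $1,1,2$ along $\g_2$. Otherwise the diagram contains $D_6$. A
$(0,1)$--flow is a path from $1$ to $\infty$, so $\K(0,1)=2^{h-1}$.
For $D_6$ we have $h=4$, and (\ref{sum}) with $j=0$ and $k=0,1,2$ shows
that the values of $\cal P_\Phi$ at $0$, $\e_1+\e_5$, $2(\e_1+\e_5)$
are
$$
1,\qquad 4,\qquad 9+8=17.
$$

(ii) For $k=2$, the formula (\ref{sum}) reads
$$
m_0=b(2)+2^{h-1},\qquad m_1=b(1)\,2^{p-2},\qquad m_2=\K(2,0).
$$
To compute $\K(2,0)$, construct the flow vertex by vertex. At each
stage two arrows have been started and not yet ended. Let $x$ and $y$
be the numbers of partial flows in which these have equal and,
respectively, distinct sources. The next vertex ends neither, one or
both of them, so $(x,y)$ becomes $(2x+y,x+3y)$. From $(1,0)$ we obtain
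$(2,1)$, $(5,5)$, $(15,20)$, and thus $\K(2,0)=3,10,35$ for $p=3,4,5$.
This gives
$$
\begin{array}{c|c|c|c}
\text{type} & h & p & (m_0,m_1,m_2)\\ \hline
B_3 & 3 & 3 & (4,2,3)\\
C_5 & 4 & 4 & (11,8,10)\\
D_8 & 6 & 5 & (41,32,35)
\end{array}
$$
Each diagram listed in (ii) contains one of these three.

(iii) Since $h-2\geq n-4$, we can choose $p$ such that $p-2$ and $h-p$
are both at least $(n-5)/2$. All the $m_j$ are positive by (\ref{sum}).
Let $0<j<k$ with $k-j$ odd. In each non--zero term of (\ref{sum}) the
number $d=k-j-2l$ is odd and positive. Hence $j+l<k$ and
$b(d-1)\geq b(d)/4$. Summing over these $l$, we have
$$
m_{j+1}\geq\sum_l b(d-1)\,\K(j+1,l),\qquad
m_{j-1}\geq\sum_l b(d-1)\,\K(j-1,l+1),
$$
and Lemma \ref{growth} concludes the proof. \qed

\subsection{Final remarks}\label{remarks}
In type $B$ the number of valleys is unbounded already in rank three.
For $n=h=p=3$, counting flows by the number $x$ of arrows
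$3\to\infty$ gives
$$
\K(j,l)=\sum_{x=0}^l(l-x+1)(j+x+1)
=(j+1)\binom{l+2}2+\binom{l+2}3.
$$
Thus $\K(j+1,l)>\K(j,l)$ and $\K(j-1,l+1)-\K(j,l)=j(l+2)$. Since
$m_j=\K(j,\lfloor(k-j)/2\rfloor)$, there is a strict local minimum at
every $0<j<k$ with $k-j$ odd.

Two questions are left open by our arguments. We do not know whether
(\ref{lc}) holds for all Demazure modules in types $D_4$, $D_5$ and
$E_6$. Nor do we know whether it holds for all irreducible modules in
simply--laced type, as Theorem \ref{thm1} (ii) suggests. By Theorem
\ref{thm2}, a proof of the latter would have to use the action of $G$:
it cannot rest only on properties shared by all Schubert varieties, or
by all the varieties which appear in the formula of \cite{ion}.

\end{document}
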